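# Counting periodic solutions of the Suzuki–Kubo and other bistable equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Suzuki–Kubo equation describes a mean field Ising magnet in an oscillating field. Berkolaiko and Grinfeld showed that it can have at least five periodic solutions at low temperature, and conjectured that no sinusoidally forced bistable equation has more. We find its complete bifurcation diagram, at every frequency, for inverse temperatures $\beta\le 3/2$ and for $\beta$ above an absolute constant. We prove that five is the maximum outside a bounded set of inverse temperatures and frequencies, and that five solutions occur at every frequency once $\beta\ge27$. For odd concave–convex nonlinearities we prove that the symmetric solution bifurcates exactly once, but that the number of periodic solutions admits no general bound.

## 1. Introduction

In the mean field approximation, the magnetization $m$ of an Ising magnet in an oscillating field obeys the Suzuki–Kubo equation [1],
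$$\epsilon\frac{dm}{d\tau}=-m+\tanh[\beta(m+\tilde h\cos2\pi\tau)].$$
Put $x=\beta(m+\tilde h\cos2\pi\tau)$, $\omega=2\pi\epsilon$ and $h=\beta\tilde h\sqrt{1+\omega^2}$. After a linear change of time the equation becomes
$$\dot x=f(x)+h\cos\omega t \tag{1}$$
with
$$f(x)=\beta\tanh x-x,\qquad\beta>1. \tag{2}$$
We call a smooth odd function $f$ *bistable* if $f'(0)>0$, $f''<0$ on $(0,\infty)$, and $f$ has a positive zero $x_*$. Both (2) and $x-x^3$ are bistable.

The question is how many periodic solutions (1) has as $h\ge0$ varies. For (2), Berkolaiko and Grinfeld [2] proved that there are at least five when $\omega$ is small, $h$ lies in a range computed from the limit $\beta=\infty$, and $\beta$ is large depending on $h$ and $\omega$. For $\beta<3/2$ they found the local type of the bifurcation of the symmetric solution. They left open whether that solution bifurcates only once, and they conjectured that a bistable equation has at most five periodic solutions.

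We obtain the following results for (2). The constants $\beta_*$ and $\omega_*$ are absolute.

| Parameters | Number of periodic solutions | Theorem |
|---|---|---|
| $\beta\le3/2$, any $\omega$ | exactly 3, then 1, as $h$ increases | 4.2 |
| $\beta\ge27$, any $\omega$ | at least 5 on an interval of $h$ | 4.3 |
| $\beta\ge\beta_*$, any $\omega$ | exactly 3, then 5, then 1, as $h$ increases | 4.4 |
| any $\beta$, $\omega\ge\omega_*$ | at most 5 for every $h$ | 4.7 |

Section 2 reviews earlier work and fixes notation. In section 3 we show that the symmetric solution bifurcates exactly once for every bistable $f$, and that bistability alone gives no bound on the number of solutions. Section 4 treats the Suzuki–Kubo equation. The main estimate is proved in the appendix.

## 2. Background information

Tomé and de Oliveira [3] found numerically that the dynamic transition in the Suzuki–Kubo equation changes from continuous to discontinuous at a *tricritical point*. Zimmer [4] disputed this using the cubic model, which has at most three periodic solutions [5]. The results of [2] explained the disagreement, and [6] gave an asymptotic criterion for the tricritical point in the adiabatic limit.

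More recent work concerns odd, three-zone piecewise linear $f$. Bravo, Carmona, Fernández and Ojeda [7] proved a uniform finite bound for this family and, by averaging, found exactly three, five or one solutions when the slopes are small. Hu and Chen [8] then constructed an example with seven. We know of no larger count in the literature for a bistable nonlinearity, and of no earlier proof of the bound five for (2) in any regime where it is attained.

### 2.1. The Poincaré map

Write $p(t)=h\cos\omega t$ and $T=2\pi/\omega$. Let $P$ be the map $x(-T/4)\mapsto x(3T/4)$. It is increasing, it moves distant points inwards, and its fixed points correspond to periodic solutions. Along a solution we put
$$q=\dot x,\qquad v(t)=\exp\int_{-T/4}^tf'\,ds,$$
where derivatives of $f$ are evaluated on the solution. Then
$$\dot q=f'q+\dot p,\qquad\dot v=f'v,\qquad\frac{d}{dt}\frac qv=\frac{\dot p}{v}. \tag{3}$$
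We have $P'=v(3T/4)$ and the standard formulae (see [9])
$$P''=P'\!\int f''v\,dt,\qquad\partial_hP=P'\!\int\frac{\cos\omega t}{v}\,dt,\qquad SP:=\frac{P'''}{P'}-\frac32\Big(\frac{P''}{P'}\Big)^2=\int f'''v^2\,dt, \tag{4}$$
with integrals over $[-T/4,3T/4]$. We use the Schwarzian derivative $SP$ through the minimum principle [10]: $SP\ge0$ at a local minimum of $P'$, and $SP\le0$ at a local maximum.

A periodic solution is *stable*, *degenerate* or *unstable* according as $\lambda=\int_0^Tf'\,dt$ is negative, zero or positive.

If $x$ is a solution, so is $\tilde x(t)=-x(t+T/2)$. The decreasing map $Q:x(-T/4)\mapsto-x(T/4)$ satisfies $P=Q\circ Q$. Its unique fixed point gives the *symmetric solution* $x_0=\tilde x_0$, which depends smoothly on $h$ (compare [7]). The other periodic solutions come in pairs $x>x_0>\tilde x$, and we call $x$ the *upper* solution of the pair.

We quote two facts from [2, section 2], valid for bistable $f$. For small $h$ there are exactly three periodic solutions, and $x_0$ is unstable. For large $h$ the only periodic solution is $x_0$, and it is stable.

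### 2.2. Counting zeros

The next lemma is a Sturm-type argument. The monotonicity of $q/v$ expressed by (3) is also used in [8].

**Lemma 2.1.** *Let $g$ be smooth and $T$-periodic, and let $b\ne0$ be a linear combination of $\cos\omega t$ and $\sin\omega t$. A $T$-periodic solution of $\dot u=gu+b$ has at most two zeros per period, counted with multiplicity.*

*Proof.* The derivative of $u\exp(-\int g)$ is $b\exp(-\int g)$. By Rolle's theorem, $u$ has no more zeros per period than $b$. ∎

Applying the lemma to $q$, we see that for $h>0$ a periodic solution has one maximum and one minimum per period, and $q\ne0$ elsewhere.

Applying it with $g=f(x_0)/x_0$, we see that $x_0$ has exactly two zeros per period. They are simple and $T/2$ apart. At the upward zero $p>0$, so
$$x_0(-T/4)<0\qquad(h>0). \tag{5}$$

## 3. The general bistable equation

### 3.1. The bifurcation of the symmetric solution

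The following theorem answers the question in [2, Remark 1].

**Theorem 3.1.** *Let $f$ be bistable and let $\lambda_0(h)$ be the exponent of $x_0$. Then $\lambda_0'(h)<0$ for all $h>0$. Hence there is exactly one $h_{cs}>0$ at which $x_0$ is degenerate. The solution $x_0$ is unstable for $h<h_{cs}$ and stable for $h>h_{cs}$.*

*Proof.* The function $u=\partial_hx_0$ solves $\dot u=f'u+\cos\omega t$. Both $u$ and $q=\dot x_0$ change sign under a shift by $T/2$.

Every nontrivial linear combination of $u$ and $q$ satisfies the hypotheses of Lemma 2.1. It cannot have a double zero, since it would have another one $T/2$ later. Therefore the Wronskian
$$W=\dot uq-u\dot q=q\cos\omega t-u\dot p$$
never vanishes. By (3), $q/v$ increases on $[-T/2,0]$. Since $q(-T/2)=-q(0)$, this gives $W(0)=q(0)>0$.

It follows that $u/q$ increases strictly during the half-period in which $x_0$ rises from $-M$ to its maximum $M$. Regard $u/q$ as a function $U$ of $\xi=x_0$ on that half-period. As $f''$ is odd,
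$$\lambda_0'(h)=\int_0^Tf''u\,dt=2\int_0^Mf''(\xi)\,[U(\xi)-U(-\xi)]\,d\xi<0.$$
Finally, $\lambda_0(0)=Tf'(0)>0$, and $\lambda_0<0$ for large $h$. ∎

At $h_{cs}$ we have $Q'=-1$, so $P''=0$ and $P'''=SP$. Let $z_0=x_0(-T/4)$ and $G(y,h)=[P(z_0+y)-z_0-y]/y$. At $(0,h_{cs})$,
$$G=G_y=0,\qquad G_h=\lambda_0'<0,\qquad G_{yy}=SP/3.$$
The nonsymmetric solutions near $x_0$ therefore lie on a curve
$$h=h_{cs}+\gamma y^2+O(y^3),\qquad\operatorname{sign}\gamma=\operatorname{sign}SP. \tag{6}$$
As in [2], the pitchfork is called *subcritical* if $\gamma<0$ and *supercritical* if $\gamma>0$. The sign criterion in (6) is the one obtained there by Liapunov–Schmidt reduction.

### 3.2. Arbitrarily many periodic solutions

**Theorem 3.2.** *For every $n$ and every $\omega>0$ there are a bistable polynomial $f$ and an amplitude $h$ for which (1) has at least $2n+1$ nondegenerate periodic solutions.*

*Proof.* We use the cancellation of an averaged sine at a zero of the Bessel function $J_0$, familiar from dynamic localization [11]. Let $j\approx2.405$ be the first zero of $J_0$, and put
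$$\mathcal Ag(y)=\frac1{2\pi}\int_0^{2\pi}g(y+j\sin\theta)\,d\theta .$$
Then $\mathcal A\sin=J_0(j)\sin=0$. For $|y|\le1/2$, the value $\mathcal Ag(y)$ depends only on $g|_{[-3,3]}$.

On odd polynomials $\mathcal A$ is triangular with unit diagonal. So there is an odd polynomial $R$ such that $\mathcal AR$ has $2n+1$ simple zeros in $(-1/2,1/2)$. Put $g=\sin+\eta R$, with $\eta>0$ so small that $g'(0)>0$ and $-g''(x)/x>0$ on $[-3,3]$. Then $\mathcal Ag=\eta\mathcal AR$.

Approximate $\sqrt{-g''(x)/x}$ uniformly on $[-3,3]$ by an even polynomial $B$. Define an odd polynomial $g_1$ by $g_1'(0)=g'(0)$ and $g_1''=-x(B^2+\eta_1)$, with $\eta_1>0$ small. Then $g_1$ is bistable. If the approximation is close enough, $\mathcal Ag_1$ still has $2n+1$ simple zeros in $(-1/2,1/2)$.

Now take $f=\delta g_1$ and $h=j\omega$. The variable $y=x-j\sin\omega t$ obeys $\dot y=\delta g_1(y+j\sin\omega t)$. Its period map is $y+\delta T\mathcal Ag_1(y)+O(\delta^2)$ in $C^1[-1/2,1/2]$. For small $\delta>0$, each simple zero of $\mathcal Ag_1$ gives a nondegenerate fixed point. ∎

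Thus the conjecture of [2] fails with five replaced by any number. An upper bound for the Suzuki–Kubo equation must use more than bistability.

## 4. The Suzuki–Kubo equation

From now on $f$ is given by (2). The map $P$ is analytic, so it has finitely many fixed points. With $K(x)=\beta\operatorname{sech}^2x$,
$$f'=K-1,\qquad f''=-2K\tanh x,\qquad f'''=4K-6K^2/\beta. \tag{7}$$
In particular, $f'''\ge-2\beta$ everywhere and $f'''>0$ for $|x|\ge1$. Let $x_c$ be the positive zero of $f'$, and let $h_0=f(x_c)$.

Let $\varphi$ be the periodic solution of $\dot\varphi+\varphi=p$. It is a sinusoid of amplitude $H=h/\sqrt{1+\omega^2}$, and
$$\dot p+\omega^2p=(1+\omega^2)\dot\varphi. \tag{8}$$
The function $y=x-\varphi$ solves $\dot y=\beta\tanh x-y$. Hence every periodic solution satisfies
$$|x-\varphi|<\beta,\qquad q-\dot\varphi<\beta(1+\tanh x). \tag{9}$$

### 4.1. The case of large $h$

We need a threshold for uniqueness that is uniform in $\omega$.

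**Lemma 4.1.** *If $H\ge7\beta$, every periodic solution is stable, and so there is only one.*

*Proof.* Shift time so that $\varphi=-H\cos\omega t$. On $0\le\omega t\le\pi/4$ the function $\varphi$ increases by more than $2\beta$. By (9), $q(t_1)>0$ at some interior point $t_1$ of this interval.

The function $d=q-\dot\varphi$ satisfies $\dot d=-d+Kq$. While $q\ge0$ we therefore have $d(t)\ge d(t_1)e^{t_1-t}>-\dot\varphi(t_1)$, that is, $q(t)>\dot\varphi(t)-\dot\varphi(t_1)$. This keeps $q$ positive until $\omega t=3\pi/4$. On $\pi/3\le\omega t\le2\pi/3$ it gives
$$q\ge\tfrac12(\sqrt3-\sqrt2)\,\omega H>\omega\beta.$$
Since $\int_{\mathbb R}K\,dx=2\beta$, this interval contributes at most $2/\omega$ to $\int K\,dt$. Applying the argument to $\tilde x$ gives the same bound for the interval $T/2$ later.

At all other times $|x|\ge H/2-\beta\ge2.5\beta$, so $K\le4\beta e^{-5\beta}<0.03$. Thus $\int_0^TK\,dt<4/\omega+0.03T<T$, which means $\lambda<0$. ∎

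### 4.2. The case of small $\beta$

**Theorem 4.2.** *Let $1<\beta\le3/2$ and $\omega>0$. There are exactly three periodic solutions for $h<h_{cs}$ and exactly one for $h\ge h_{cs}$. The pitchfork is subcritical.*

*Proof.* We may assume $h>0$. By (7), $f'''\le4K-4K^2=-4f'-4f'^2$. No solution is constant, so (4) gives
$$SP<-4\int f'v^2\,dt=2-2P'^2. \tag{10}$$
At the pitchfork $P'=1$, so $SP<0$ there.

By (9), the smallest and largest fixed points of $P$ are less than $2\beta<\pi$ apart. Suppose they differ, and let $z_m$ be their midpoint. Then $\psi(z)=\tan(z-z_m)$ is a coordinate on the invariant interval between them, and $S\psi=2$. By (10), the map $\hat P=\psi\circ P\circ\psi^{-1}$ satisfies
$$(S\hat P\circ\psi)\,\psi'^2=SP+2P'^2-2<0.$$
So $\hat P'$ has no interior local minimum.

Four fixed points would give three points with $\hat P'=1$, and hence such a minimum. If there are three fixed points, the middle one, which corresponds to $x_0$, lies between two points with $\hat P'=1$. It therefore has $\hat P'>1$, so $h<h_{cs}$. Conversely, if $h<h_{cs}$, then $x_0$ is unstable and there is a periodic solution on each side of it. ∎

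### 4.3. An explicit range with five solutions

**Theorem 4.3.** *Let $\beta\ge27$ and $\omega>0$. For $h$ in a nonempty open interval there are at least five periodic solutions, at least three of which are attracting.*

*Proof.* For small $h>0$, (5) shows that $0$ lies between $x_0(-T/4)$ and the upper stable fixed point, so $P(0)>0$. For large $h$ the only fixed point is negative, so $P(0)<0$. Choose $h>0$ with $P(0)=0$.

The corresponding periodic solution has $x=\dot x=0$ and $\ddot x>0$ at $t=-T/4$. Thus $\min x=0$, and (9) gives $H<\beta$. Also $\max x>x_*$, because $\int_0^Tf(x)\,dt=0$.

We show that $x$ is unstable, that is, $\Lambda:=\omega\int_0^TK\,dt>2\pi$. The function $X(s)=x(-T/4-s/\omega)$ increases from $0$ until it reaches $\max x$, and
$$\omega X'+f(X)=h\sin s\le hs. \tag{11}$$

First, by (11), $X$ cannot reach a level $\xi>0$ before $s=f(\xi)/h$. Hence
$$\Lambda\ge\frac1h\int_0^\infty f\,(-K')\,d\xi=\frac1h\int_0^\infty K(K-1)\,d\xi>\frac{2\beta/3-1}{\sqrt{1+\omega^2}}.$$
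For $\omega\le2.4$ this exceeds $17/2.6>2\pi$.

Second, (11) gives $X\le hs^2/(2\omega)$ until $X$ reaches $x_*$, and $x_*>4$. Since $\operatorname{sech}^2w\ge e^{-w^2}$,
$$\Lambda\ge\beta\sqrt{\frac{2\omega}h}\int_0^2e^{-u^4}du>0.9\,\Big(\frac{2\beta\omega}{\sqrt{1+\omega^2}}\Big)^{1/2}.$$
Here we used $\int_0^\infty e^{-u^4}du=\Gamma(5/4)>0.906$. For $\omega\ge2.4$ the right side is at least $0.9\sqrt{54\cdot12/13}>2\pi$.

So $x$ and $\tilde x$ are distinct unstable solutions, and they persist for nearby $h$. There is an attracting periodic solution above them, one below them, and one between them. ∎

### 4.4. The case of large $\beta$

This is our main result.

**Theorem 4.4.** *There is an absolute constant $\beta_*$ with the following property. For all $\beta\ge\beta_*$ and $\omega>0$ there is $h_{ca}>h_{cs}$ such that the number of periodic solutions is exactly*
$$3\ \text{ for }0\le h\le h_{cs},\qquad5\ \text{ for }h_{cs}<h<h_{ca},\qquad3\ \text{ for }h=h_{ca},\qquad1\ \text{ for }h>h_{ca}.$$
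*The only bifurcations are a supercritical pitchfork at $h_{cs}$ and a symmetric pair of nondegenerate folds at $h_{ca}$. Between these values, three solutions are stable and two are unstable.*

The proof rests on the following estimate, which is proved in the appendix.

**Proposition 4.5.** *There is an absolute constant $\beta_*$ such that the following holds for $\beta\ge\beta_*$, $\omega>0$ and $0<H\le7\beta$. Let $x\ge\tilde x$ be a periodic solution that has a zero and satisfies $\lambda\le0$. Then $SP>0$ at every point of $[\tilde x(-T/4),x(-T/4)]$ at which $P'\ge1$.*

*Proof of Theorem 4.4.* By Lemma 4.1, $H<7\beta$ whenever there is an upper solution or a degenerate one. Applying the proposition to $x_0$ at $h_{cs}$ gives $SP>0$. By (6), the pitchfork is supercritical.

*An upper solution with a zero is unstable.* Suppose instead that it has $\lambda\le0$. On $[\tilde x(-T/4),x(-T/4)]$ the function $P'$ has mean $1$ and is at most $1$ at both ends. It therefore has an interior maximum with $P'\ge1$. There $SP\le0$, contradicting the proposition.

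*A degenerate upper solution is a nondegenerate fold.* Such a solution is positive, by the previous step. So $P''<0$ by (4). We claim that $\partial_hP<0$ as well.

Since $\lambda=0$, the function $v$ is periodic and $f'$ changes sign. Thus $x>x_c$ on an interval $(t_1,t_2)$, and $0<x<x_c$ on $(t_2,t_1+T)$. Put $w=\frac{d}{dt}(1/v)=-f'/v$ and $\bar t=(t_1+t_2)/2$. Then $w$ has the sign of
$$\cos\omega(t-\bar t)-\cos\tfrac12\omega(t_2-t_1).$$
Integrating (3) over a period gives $\int v^{-1}\sin\omega t\,dt=0$. Hence $\int w\cos\omega t\,dt=0$, and clearly $\int w\,dt=0$. It follows that
$$0<\int w\cos\omega(t-\bar t)\,dt=\sin\omega\bar t\int w\sin\omega t\,dt=-\omega\sin\omega\bar t\int\frac{\cos\omega t}{v}\,dt.$$
Now $q(t_1)>0>q(t_2)$ gives $p(t_1)>p(t_2)$, which means $\sin\omega\bar t>0$. The claim follows from (4).

As $P''$ and $\partial_hP$ are both negative, two upper solutions merge and disappear as $h$ increases through such a point.

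*Counting.* The degenerate fixed points form a compact set in the plane of initial value and amplitude. Each is isolated in this set by the above, so there are finitely many. Away from the corresponding values of $h$, the number $n(h)$ of upper solutions is locally constant. As $h$ increases, $n$ gains one at $h_{cs}$, and each fold removes two solutions that existed just before it.

We have $n=1$ for small $h$, so no fold occurs for $h\le h_{cs}$. Hence $n=1$ on $[0,h_{cs}]$ and $n=2$ just after $h_{cs}$. Since $n=0$ for large $h$, there is a first fold $h_{ca}$. After it $n=0$, and no further fold is possible.

The total number of periodic solutions is $2n+1$. Nondegenerate solutions alternate in stability, and the outermost are stable. ∎

**Corollary 4.6.** *For every $\omega>0$ there is a tricritical point with $3/2<\beta<\beta_*$, that is, a value of $\beta$ at which the coefficient $\gamma$ in (6) vanishes.*

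*Proof.* By Theorem 3.1 and the implicit function theorem, $h_{cs}$ and $\gamma$ are continuous in $\beta$. By Theorems 4.2 and 4.4, $\gamma$ changes sign. ∎

### 4.5. The case of large $\omega$

**Theorem 4.7.** *There is an absolute constant $\omega_*$ such that, for $\omega\ge\omega_*$, there are at most five periodic solutions for all $\beta>1$ and $h\ge0$.*

*Proof.* By Theorem 4.4 and Lemma 4.1, we may restrict attention to the compact set $1\le\beta\le\beta_*$, $0\le H\le7\beta_*$. With $y=x-\varphi$ and a suitable phase $\theta$,
$$\frac{dy}{d\theta}=\frac1\omega\,[\beta\tanh(y+H\cos\theta)-y],$$
and periodic solutions have $|y|<\beta$. The period map is $y+\frac{2\pi}\omega[F(y)+O(1/\omega)]$, uniformly together with its $y$-derivatives, where
$$F(y)=\frac\beta{2\pi}\int_0^{2\pi}\tanh(y+H\cos\theta)\,d\theta-y.$$
Suppose there were six fixed points along a sequence $\omega\to\infty$. Then, for some limiting $(\beta,H)$, the function $F'$ would have five zeros counted with multiplicity. This is impossible for $H=0$, so let $H>0$.

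Let $\rho(\xi)=\pi^{-1}(H^2-\xi^2)^{-1/2}$ for $|\xi|<H$, and $\rho=0$ otherwise. Put $\nu(e^{2\xi})=\beta\rho(\xi)-\frac12$. This function changes sign at most four times. With $\zeta=e^{2y}$,
$$F'(y)=\int_{\mathbb R}\operatorname{sech}^2(y-\xi)\,\nu(e^{2\xi})\,d\xi=2\zeta\int_0^\infty\frac{\nu(s)\,ds}{(\zeta+s)^2}=2\zeta\int_0^\infty ue^{-u\zeta}\int_0^\infty e^{-us}\nu(s)\,ds\,du.$$
Laguerre's rule of signs [12, Part V, chapter 1] states that the number of real zeros of a Laplace transform in its interval of convergence, counted with multiplicity, is at most the number of sign changes of the transformed function. Applying it twice shows that $F'$ has at most four zeros, a contradiction. ∎

## 5. Conclusions

For every bistable $f$ the symmetric solution bifurcates exactly once, yet the number of periodic solutions can be arbitrarily large. For the Suzuki–Kubo equation the bound of five holds outside the bounded region
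$$3/2<\beta<\beta_*,\qquad0<\omega<\omega_*.$$
For $\beta\ge\beta_*$ the stable upper solution stays positive until it disappears at $h_{ca}$. The mean magnetization therefore jumps to zero there, at every frequency.

We have not proved the bound of five inside this region, nor the uniqueness of the tricritical point. We have also not computed $\beta_*$ or $\omega_*$, and our argument would give a very large $\beta_*$. The remaining case of the conjecture of [2] for this model is the following.

**Conjecture.** *Equation (1) with nonlinearity (2) has at most five periodic solutions for all $\beta$, $\omega$ and $h$.*

## Appendix. Proof of Proposition 4.5

Below, $c$ and $C$ are positive absolute constants, and $o(1)$ refers to $\beta\to\infty$, uniformly in everything else. Put $L=\beta^{1/4}$. For large $\beta$ we have $1<x_c\le\log\beta$, $h_0=\beta(1-o(1))$, and $0\le f\le\beta$ on $[0,L]$. The hypotheses say that $h\le7\beta\sqrt{1+\omega^2}$ and $\int_0^TK(x)\,dt\le T$.

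### A.1. An identity

Along a solution with $q>0$, put $Y=v/q$ and $r=\dot p/q$. For a constant $\kappa$ define
$$Z_\kappa=\tfrac12(f'^2-\kappa^2)-qf''-r(f'+\kappa),\qquad R_\kappa=3r^2+\kappa r+\omega^2p/q.$$
By (3) and $\ddot p=-\omega^2p$, we have $\dot Y=-rY$ and $\dot r=-\omega^2p/q-rf'-r^2$. Hence
$$\dot Z_\kappa=-2\dot pf''-q^2f'''+(f'+\kappa)(\omega^2p/q+rf'+r^2),$$
$$-2rZ_\kappa=2\dot pf''+(f'+\kappa)(2r^2-rf'+\kappa r).$$
Adding these, multiplying by $Y^2$ and integrating gives
$$\int_{t_1}^{t_2}f'''v^2\,dt=Z_\kappa Y^2\big|_{t_1}-Z_\kappa Y^2\big|_{t_2}+\int_{t_1}^{t_2}(f'+\kappa)Y^2R_\kappa\,dt. \tag{A1}$$

### A.2. Location of the crossings

*Step 1: the amplitude is large.* Since $x\ge\tilde x$, we have $\max x=\max|x|$. This exceeds $x_c$, because $x$ has a zero and the mean of $K(x)$ is at most $1$. So $x$ descends from $x_c$ to $0$.

At the level $x_c$ of this descent, $-p>h_0$. Also $K\ge0.4\beta$ on $[0,1]$, so $x$ spends time at most $2.5T/\beta$ there. At some moment, therefore, $-p\ge-q\ge\beta\omega/16$. Thus
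$$\max(-p)\ge\max(h_0,\beta\omega/16)\quad\text{on the descent from }x_c\text{ to }0. \tag{A2}$$
In particular, $c\beta(1+\omega)\le h\le C\beta(1+\omega)$.

*Step 2: the crossings are short.* Call the two components of $\{\xi:|\xi|\le L,\ K(\xi)\le L\}$ the *shoulders*. On them $|f\mp\beta|\le2L$.

Suppose that some solution stays in a shoulder for a time $\delta/\omega$, with $\delta\le1$. Integrating (1) shows that, on an interval of length $\delta$, the function $\sin\theta$ is within $(\omega+2)L/h\le C/L^3$ of an affine function. But $|\sin''|\ge c\delta$ on a quarter of that interval, so a second difference shows that this distance is at least $c\delta^3$. Hence $\delta\le C/L$. So a visit of any solution to a shoulder lasts at most $CT/L$.

The solution $x$ visits each shoulder at most twice per period, and spends time at most $T/L$ in $\{K\ge L\}$. It therefore spends time at most $CT/L$ in $[-L,L]$. In particular $\max x>L$, and $p$ varies by at most $Ch/L$ during each visit of $x$ to $[-L,L]$.

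*Step 3: the field during a crossing.* Put $\mu=0.9\beta\max(1,\omega/16)$, so that $\mu\ge ch$. By (A2) and Step 2, $p\le-\mu$ throughout the visit that contains the descent. During this visit $q=f+p<0$ whenever $x\le0$, so $x$ crosses all of $[-L,L]$ and $\min x<-L$.

The estimate (A2) now applies to $\tilde x$ too. Thus both $x$ and $\tilde x$ descend through $[-L,L]$ while $p\le-\mu$, and by symmetry they ascend while $p\ge\mu$. Both are therefore below $-L$ at $t=-T/4$ and above $L$ at $t=T/4$.

Let $J=[-T/4,T/4]$. Let $a\in J$ be the time at which $x=-L$, and let $b\in J$ be the time at which $\tilde x=L$. Since $p$ is concave on $J$,
$$p\ge\mu\quad\text{on }[a,b]. \tag{A3}$$

*Step 4: intermediate solutions.* Let $z$ be any solution with $\tilde x\le z\le x$. From now on $q$ and $v$ refer to $z$.

By (3), $q/v$ increases and then decreases on $J$, so $\{q>0\}\cap J$ is an interval. Hence $z$ crosses $[-L,L]$ exactly once in $J$. It does so with $q>0$, and within $[a,b]$.

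The solution $\tilde z$ also lies between $\tilde x$ and $x$, and $f'$ and $f'''$ are even. So every estimate on $J$ has a counterpart on $J+T/2$. By (4), we must show that the integral of $f'''v^2$ over these two half-periods is positive when $v(3T/4)\ge1$.

### A.3. The case $\omega\ge L^{-1/4}$

We show that $\int_Jf'''v^2\,dt>0$, using (A1) with $\kappa=1$.

At the time in $J$ when $\tilde x=-L$, (9) gives $\dot\varphi\ge-2\beta e^{-2L}$. The time $b$ is at most $CT/L$ later. Since $\dot p+\omega^2p$ is a sinusoid of amplitude $h\omega\sqrt{1+\omega^2}$, (8) gives
$$(\dot p+\omega^2p)(b)\ge-Ch\omega(1+\omega)/L.$$
The function $\sigma=\dot p/p+\omega^2$ decreases in the interior of $J$. So by (A3),
$$\sigma\ge-C\omega(1+\omega)/L=-o(1)\,\omega^4\quad\text{on }[a,b].$$

While $|z|\le L$ we have $q\le\beta+p\le3p$, and
$$R_1=\frac pq\Big[3\,\frac pq\,(\sigma-\omega^2)^2+\sigma\Big].$$
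Considering $\sigma\ge\omega^2/2$ and $\sigma<\omega^2/2$ separately, we obtain
$$R_1\ge c\min(\omega^2,\omega^4)\ge c\,\omega^4(1+\omega)^{-2}.$$

By the mean value theorem there are $t_1,t_2\in J$ with $z(t_1)\in[-L,-L/2]$, $z(t_2)\in[L/2,L]$, and $q\ge L/T\ge\omega$ at both. On $J\setminus[t_1,t_2]$ we have $f'''>0$. Let $V=\max(v(t_1),v(t_2))$. At $t_1$ and $t_2$ we have $K\le4\beta e^{-L}$, so
$$|Z_1|Y^2\le KV^2\,(q^{-2}+2q^{-1}+h\omega q^{-3})\le C\beta^2e^{-L}(1+\omega)\,\omega^{-2}V^2.$$

The last integrand in (A1) is positive. Keep only the part where $x_c\le z\le x_c+1$. There $K\ge e^{-2}$ and $q\le C\beta(1+\omega)$. Also $v\ge e^{-T/2}v(t_1)$ because $f'\ge-1$, and $v\ge v(t_2)$ because $f'\le0$ beyond $x_c$. Using $dt=dz/q$, we find that this part is at least
$$c\,e^{-T}\beta^{-3}\omega^4(1+\omega)^{-5}V^2.$$
The ratio of the boundary terms to this quantity is at most $C\beta^5e^{T-L}(1+1/\omega)^6$. This is $o(1)$, because $T\le2\pi L^{1/4}$. So each half-period contributes a positive amount to $SP$.

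### A.4. The case $\omega<L^{-1/4}$

Now $h\le9\beta$ and $\mu=0.9\beta$. By (A3), $a\ge-T/4+0.1/\omega$. On $[-T/4,a]$ we have $z\le-L$, so $f'''>0$ there and
$$v(a)\le e^{-0.09/\omega}\,v(-T/4).$$
Call the crossing in $J$ *delayed* if at some time in $J$
$$z\le0,\qquad f'\ge5,\qquad q\le f'/8. \tag{A4}$$

*Crossings that are not delayed.* We bound $\int_J\max(f',0)\,dt$ in three parts.

- The part with $z\le0$ and $f'\ge5$ is at most $8x_c$.
- The part with $z\le0$ and $0\le f'\le5$ is at most $CT/L$, by Step 2.
- The part with $z\ge0$ is at most $h_0/\mu\le2$.

The sum is $o(1)/\omega$. Hence $v\le e^{-0.05/\omega}v(-T/4)$ on $[a,T/4]$. With $\eta=\beta Te^{-0.1/\omega}$, and using $f'''\ge-2\beta$, we get
$$v(T/4)<v(-T/4),\qquad\int_Jf'''v^2\,dt\ge-\eta\,v(-T/4)^2. \tag{A5}$$
Note that $\eta=o(\beta^{-2})$, since $\beta<\omega^{-16}$.

*Delayed crossings.* Let $t_1$ be the last time at which (A4) holds, and let $z(t_0)=0$ and $z(t_2)=L$. For $z\in[-1,0]$ we have $q\ge(0.9-\tanh1)\beta>\beta/8$. Thus $z(t_1)<-1$, and $f'''>0$ on $J\setminus[t_1,t_2]$.

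We first show that $r(t_1)<0$. Since $K'\le2K$, at $t_1$ we have
$$f(z)+h_0=\int_{-x_c}^zf'\,d\xi\ge\tfrac12\big[f'-\log(1+f')\big]\ge f'/4>q.$$
So $p(t_1)<h_0$. At the earlier time when $z=-x_c$, positivity of $q$ gave $p>h_0$. Therefore $t_1>0$ and $r(t_1)<0$. As $f''\le2(f'+1)$, it follows that at $t_1$
$$Z_0\ge\tfrac12f'^2-\tfrac14f'(f'+1)=\tfrac14f'(f'-1)\ge5.$$

On $[t_1,t_0]$ we have $f'\ge5$ and $q\ge f'/8$. Moreover $f''\ge1.5f'$ on $[-x_c,-1]$, and $f'\ge c\beta$ on $[-1,0]$. Hence
$$\int_{t_1}^{t_0}\frac{dt}{f'}\le8\int_{z(t_1)}^0\frac{d\xi}{f'^2}\le\frac8{75}+o(1)\le0.15.$$
Also $Y^2R_0\ge3\dot Y^2$. Write $Y(t_0)=Y(t_1)+\int_{t_1}^{t_0}\dot Y\,dt$ and apply the Cauchy–Schwarz inequality:
$$Y(t_0)^2\le\Big(\frac15+\frac{0.15}3\Big)\Big(5Y(t_1)^2+3\int_{t_1}^{t_0}f'\dot Y^2dt\Big)\le\frac14\Big(Z_0Y^2\big|_{t_1}+\int_{t_1}^{t_0}f'Y^2R_0\,dt\Big).$$

On $[t_0,t_2]$ we have $0.9\beta\le p\le q\le10\beta$. So $|r|\le10\omega$, $0<R_0=o(1)$ and $t_2-t_0=o(1)$. Consequently $Y=(1+o(1))Y(t_0)$ on this interval, and since $f'\ge-1$,
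$$\int_{t_0}^{t_2}f'Y^2R_0\,dt\ge-o(1)Y(t_0)^2.$$
Finally, $Z_0(t_2)=\frac12+o(1)$. Now (A1) with $\kappa=0$ gives
$$\int_Jf'''v^2\,dt\ge\big(4-\tfrac12-o(1)\big)Y(t_0)^2\ge3Y(t_2)^2\ge0.03\,\beta^{-2}\,v(T/4)^2, \tag{A6}$$
where we used that $v$ decreases after $t_2$.

*The full period.* Put $v_1=v(T/4)$ and $v_2=v(3T/4)\ge1$, and recall that $v(-T/4)=1$. By (A5), at least one of the two crossings is delayed. We combine (A5) and (A6).

- If both are delayed, then $SP>0$.
- If only the first is delayed, then $SP\ge(0.03\beta^{-2}-\eta)\,v_1^2>0$.
- If only the second is delayed, then $SP\ge0.03\beta^{-2}v_2^2-\eta>0$.

This proves the proposition. ∎
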